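\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cz}{\mathcal Z}
\newcommand{\cm}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bd}{\mathbf d}
\newcommand{\e}{\mathrm e}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\st}{\leq_{\mathrm{st}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Selection shortens branching genealogies]{Selection shortens the
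genealogy of branching populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60J68, 92D10; Secondary: 60J80, 60J90, 60E15, 92D25}
\keywords{non-neutral mutation, superprocess, Kingman's coalescent,
majorization, effective population size, MRCA, bottleneck}

\begin{document}

\begin{abstract}
We study a population of random size whose mutations are inherited and act
on the growth rate. It is a quadratic superprocess with an arbitrary
mutation process and an arbitrary bounded fitness function. We prove that
the frequencies of the families issued from any past time stochastically
majorize those of Kingman's coalescent run with the same population size.
Hence, for every sample size and every strength of selection, the number of
ancestors and the time to the most recent common ancestor (MRCA) are
stochastically smaller than under neutrality. The number of ancestors of the
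whole population has exactly the law given by Kingman's coalescent with an
explicit effective size. In the stationary regime with monotone mutation, we
prove that the MRCA is stochastically fitter than a random individual, and we
show that the bottleneck effect at the time of the MRCA can be reversed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

How does selection distort a genealogy? Three answers are commonly expected:
the tree is shorter than a neutral one, the most recent common ancestor
(MRCA) is fitter than a typical individual, and the population was unusually
small when the MRCA lived.

\textsc{Bi} and \textsc{Delmas} \cite{bd} took up this question for a
stationary branching population into which mutants immigrate at a constant
rate. They found a bottleneck at the time of the MRCA. They proved that the
MRCA is stochastically fitter than a random individual for stable mutation
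rate measures, and conjectured this for all mutation rate measures. In their
model a mutant has no parent. As they point out, the MRCA is then only a name
for the oldest immigrant with living descendants.

We consider instead a branching population in which mutants are born to its
members, so that there is a true genealogical tree. We show that the first
expectation is always correct, that the second is correct when mutation is
monotone, and that the third can fail even then.

\subsection{Constant size population models}

Genealogies under selection in the Moran and Fleming--Viot models can be read
from the ancestral selection graph of \textsc{Krone} and \textsc{Neuhauser}
\cite{kn}, but they are hard to compare with Kingman's coalescent.
\textsc{Depperschmidt}, \textsc{Greven} and \textsc{Pfaffelhuber} \cite{dgp}
record the widespread belief that additive selection shortens genealogical
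distances. They confirm it in the Laplace order, for two individuals, two
types and weak selection. \textsc{Huss} and \textsc{Pfaffelhuber} \cite{hp}
treat the length of the tree of a sample, again for two types and weak
selection. A preprint of \textsc{Grieshammer} \cite{gr} gives the stochastic
order for two individuals, two types and any strength of selection. On the
fitness of ancestors with two selective classes, see \textsc{Fearnhead}
\cite{fe} and \textsc{Taylor} \cite{ta}.

The usual explanation for shorter trees is that inherited differences of
fitness lower the effective population size. It goes back to an approximation
of \textsc{Robertson} \cite{ro}. A related inequality between effective and
total size holds in the strong migration limit of \textsc{Nagylaki} \cite{na}.

\subsection{Random size population models}

In a neutral population with quadratic branching, the genealogy given the
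population size $Z$ is Kingman's coalescent with pair coalescence rate
proportional to $1/Z$, see \textsc{Perkins} \cite{pe} and \textsc{Donnelly}
and \textsc{Kurtz} \cite{dk}. Sampling formulas are given by \textsc{Burden}
and \textsc{Griffiths} \cite{bg}. The stationary neutral model and its
bottleneck effect are due to \textsc{Chen} and \textsc{Delmas} \cite{cd}.

With several types, \textsc{Georgii} and \textsc{Baake} \cite{gb} describe the
ancestral line of a typical individual. \textsc{Johnston} and
\textsc{Lambert} \cite{jl} compute the law of the genealogy of a sample by
Poissonization. The population conditioned on non-extinction is studied by
\textsc{Champagnat} and \textsc{Roelly} \cite{cr}, and its genealogy by
\textsc{Delmas} and \textsc{H\'enard} \cite{dh}. We know of no earlier
general inequality between these genealogies and the neutral one.

\subsection{The model}

Along each line of descent, the type follows a Markov process on a space $E$,
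called the mutation process. An individual of type $x$ reproduces with the
branching mechanism $\beta\lambda^2-r(x)\lambda$, where $\beta>0$ and the
bounded function $r$ is the fitness. The population is the corresponding
superprocess $\cz$, and $Z$ is its total mass. The model is neutral when $r$
is constant.

Selection also changes the population size, and this must not be confused
with its effect on the tree. So we compare $\cz$ with a neutral population
whose size has the same law as the process $Z$. When observed at time $t$,
this neutral population has as genealogy an independent Kingman coalescent,
which at depth $s$ has run for the time
\begin{equation}\label{eq:tau}
\tau_s=\int_{t-s}^t\frac{2\beta\,du}{Z_u}\cdot
\end{equation}

\subsection{Presentation of the results}

Section \ref{sec:prelim} collects the tools. In Section \ref{sec:number} we
show that the number of ancestors at depth $s$ has exactly the law given by
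Kingman's coalescent, once $Z$ is replaced in \eqref{eq:tau} by an explicit
effective size $Z^\eff\leq Z$ (Theorem \ref{theo:eff}).

Our main result is Theorem \ref{theo:main} in Section \ref{sec:families}.
Split the population at time $t$ into families according to the ancestor at
depth $s$. Then \emph{the family frequencies can be coupled with the neutral
ones so that, for every $j$, the $j$ largest families weigh at least as much
under selection as under neutrality}. Nothing is assumed on the number of
types, the form of mutation, the strength of selection or the initial state.
It follows that for every sample size the number of ancestors and the time to
the MRCA are stochastically smaller than under neutrality, and that the tree
is shorter in mean (Corollary \ref{cor:sample}). It also follows that
selection increases the drift of a linked neutral allele in the convex order
(Corollary \ref{cor:drift}). The second ingredient of the proof, besides
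Theorem \ref{theo:eff}, is that the mass of a family is always a mixture of
exponential variables (Proposition \ref{prop:cm}).

This establishes, for branching populations, the belief stated in \cite{dgp}.
The comparison is made in law, one depth at a time, and it is not conditional
on the path of $Z$. The proof relies on the branching property, and we make
no claim about constant size models.

The last three sections concern the stationary population obtained by
conditioning on non-extinction, when types are ordered and mutation is
monotone. In Section \ref{sec:stat} we extend the comparison of the number of
ancestors to this regime (Theorem \ref{theo:stat}). In Section \ref{sec:mrca}
we prove that the MRCA is stochastically fitter than the immortal individual,
which is stochastically fitter than a random individual (Theorem
\ref{theo:mrca}). This is the counterpart, for inherited mutations, of the
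statement conjectured in \cite{bd} for immigration. In Section
\ref{sec:bottle} we give monotone models in which the population at the time
of the MRCA is arbitrarily \emph{larger} than the current one (Theorem
\ref{theo:bottle}).

\section{Preliminaries and notations}\label{sec:prelim}

We write $\la\nu,f\ra=\int f\,d\nu$ and $|\nu|=\la\nu,1\ra$. The usual
stochastic order is denoted by $\st$, and PPM stands for Poisson point
measure.

\subsection{The superprocess}

Let $E$ be a locally compact separable metric space. The mutation process
$\chi$ is a conservative Hunt process on $E$, with expectation $\mathbf E_x$.
The fitness $r$ is a bounded Borel function, with infimum $r_-$ and supremum
$r_+$. For a bounded Borel function $f\geq0$, set
\[
S_tf(x)=\mathbf E_x\Big[f(\chi_t)\,\e^{\int_0^tr(\chi_u)\,du}\Big],
\]
and let $V_tf$ be the unique locally bounded non-negative solution of
\begin{equation}\label{eq:V}
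V_tf=S_tf-\beta\int_0^tS_{t-u}\big[(V_uf)^2\big]\,du .
\end{equation}
The superprocess started from a finite measure $\nu$ is characterized by
$\E_\nu[\e^{-\la\cz_t,f\ra}]=\e^{-\la\nu,V_tf\ra}$. Its mass $Z_t=|\cz_t|$ is
continuous, is absorbed at $0$ and has moments of all orders. We use the
following standard facts, see \textsc{Li} \cite[Chapters 2, 7 and 8]{li} and
\textsc{Fitzsimmons} \cite{fi}.

First, identify $\lambda>0$ with a constant function and let $v_t=V_t\infty$
be the increasing limit of $V_t\lambda$. Comparison with constant fitness
gives, for $t>0$ and $\lambda\in(0,\infty]$,
\begin{equation}\label{eq:bounds}
\Big(\frac{\e^{-r_-t}}{\lambda}+\beta\int_0^t\e^{-r_-u}du\Big)^{-1}
\leq V_t\lambda\leq
\Big(\frac{\e^{-r_+t}}{\lambda}+\beta\int_0^t\e^{-r_+u}du\Big)^{-1}.
\end{equation}
In particular $\sup V_t\lambda\leq\e^{(r_+-r_-)t}\inf V_t\lambda$.

Second, there are excursion measures $\N_x[dY]$ on measure-valued paths, with
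\[
\N_x\big[1-\e^{-\la Y_t,f\ra}\big]=V_tf(x),\qquad
\N_x[\la Y_t,f\ra]=S_tf(x),\qquad \N_x[Y_t\neq0]=v_t(x).
\]
Under $\P_\nu$, the process $(\cz_t,t>0)$ is the sum of the atoms of a PPM
with intensity $\int\nu(dx)\N_x$. Each atom is the progeny of one individual
living at time $0$.

Third, there is a continuous orthogonal martingale measure $\cm$, with
covariance measure $2\beta\,\cz_u(dx)\,du$, such that for every $t$ and every
bounded Borel $f$, a.s.
\begin{equation}\label{eq:green}
\la\cz_t,f\ra=\la\nu,S_tf\ra+\int_0^t\!\!\int_ES_{t-u}f(x)\,\cm(du,dx).
\end{equation}

\begin{lem}\label{lem:W}
Let $t,\lambda\in(0,\infty)$ and $f_u=V_{t-u}\lambda$. The process
$W_u=\la\cz_u,f_u\ra$, $u\in[0,t]$, has a continuous version, and
\[
W_u=W_0+\beta\int_0^u\la\cz_a,f_a^2\ra\,da+\int_0^u\!\!\int_Ef_a(x)\,\cm(da,dx).
\]
\end{lem}

\begin{proof}
By \eqref{eq:V}, $S_{u-b}f_u=f_b+\beta\int_b^uS_{a-b}[f_a^2]\,da$ for
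$b\leq u$. Insert this in \eqref{eq:green}, written at time $u$ for $f_u$.
Then use the stochastic Fubini theorem and \eqref{eq:green} at time $a$ for
$f_a^2$.
\end{proof}

The next lemma builds $V_t\lambda$ from positive linear operations and one
homography. We shall use it twice.

\begin{lem}\label{lem:scheme}
Let $\lambda,N\in(0,\infty)$ and $\rho_N(z)=z/(1+\beta z/N)$. Set $f^{N,0}=0$
and
\[
f^{N,k+1}_t=\e^{-Nt}S_t\lambda
+\int_0^tN\e^{-N(t-u)}S_{t-u}\big[\rho_N(f^{N,k}_u)\big]\,du .
\]
Then $V_t\lambda=\lim_{N\to\infty}\lim_{k\to\infty}f_t^{N,k}$ pointwise.
\end{lem}

\begin{proof}
The function $\rho_N$ is increasing and $\rho_N(z)\leq z$. By induction,
$f_t^{N,k}$ is non-decreasing in $k$ and bounded by $S_t\lambda$. Its limit
$f^N$ is a fixed point of the recursion. By variation of constants,
\[
f^N_t=S_t\lambda-\int_0^tS_{t-u}\big[N\big(f_u^N-\rho_N(f_u^N)\big)\big]\,du .
\]
We have $|N(z-\rho_N(z))-\beta z^2|\leq\beta^2z^3/N$ for $z\geq0$. Comparing
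with \eqref{eq:V} and using Gronwall's lemma, we get that $f_t^N$ converges
uniformly to $V_t\lambda$.
\end{proof}

\subsection{Families and ancestors}

Let $\cz_0$ have any law which is not concentrated on the zero measure. Fix an
observation time $t>0$ and a depth $s\in(0,t]$. Given $\cz_{t-s}$, the
progenies of the individuals living at time $t-s$ form a PPM with intensity
$\int\cz_{t-s}(dx)\N_x$. Those which are alive at time $t$ are the
\emph{families at depth $s$}. Their number $M_s$ is the number of ancestors.
Given $\cz_{t-s}$, it is Poisson with mean $\la\cz_{t-s},v_s\ra$.

On $\{Z_t>0\}$, let $\bp_s$ be the non-increasing sequence of the masses of
the families at time $t$, divided by $Z_t$. The number $M_s^{(n)}$ of
ancestors of a uniform sample of $n$ individuals is the number of distinct
outcomes in $n$ independent draws from $\bp_s$. We set $M_s^{(\infty)}=M_s$.
These variables are defined jointly in $s$ on the genealogical tree, see
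\cite{dp,dh}. The time to the MRCA of the sample is
$A_n=\inf\{s;\ M_s^{(n)}=1\}$, with $\inf\emptyset=\infty$.

\subsection{Kingman's coalescent and majorization}

Consider a Kingman coalescent independent of $\cz$. At time $a>0$, let $K(a)$
be its number of blocks and $\bq(a)$ the non-increasing sequence of their
frequencies. Let $K^{(n)}(a)$ be the number of blocks which meet
$\{1,\dots,n\}$, with $K^{(0)}=0$ and $K^{(\infty)}=K$. It jumps from $k$ to
$k-1$ at rate $\binom k2$, and it is distributed as the number of distinct
outcomes in $n$ draws from $\bq(a)$.

For non-increasing probability vectors with finitely many non-zero entries,
we write $\bp\succ\bq$, and say that $\bp$ \emph{majorizes} $\bq$, if
$\sum_{i\leq j}p_i\geq\sum_{i\leq j}q_i$ for all $j$. Equivalently, $\bq$ is
obtained from $\bp$ by finitely many transfers, each of which brings two
coordinates closer and keeps their sum \cite{moa}.

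By \textsc{Kingman} \cite{ki}, $\bq(a)=\bd_{K(a)}$, where the sequence
$(\bd_l,l\geq1)$ is independent of $K$ and $\bd_l$ is a ranked uniform point
of the simplex with $l$ coordinates. As $\bd_l$ is obtained from $\bd_{l+1}$
by merging two coordinates,
\begin{equation}\label{eq:chain}
\bd_1\succ\bd_2\succ\bd_3\succ\cdots
\end{equation}

\section{Number of ancestors and effective size}\label{sec:number}

\textbf{In Sections \ref{sec:number} and \ref{sec:families}, the mutation
process, the fitness and the initial law are arbitrary. The theorems and
corollaries are stated conditionally on $\{Z_t>0\}$.}

For $u\in[0,t)$, we define the effective size and the effective clock by
\begin{equation}\label{eq:eff}
Z_u^\eff=\frac{\la\cz_u,v_{t-u}\ra^2}{\la\cz_u,v_{t-u}^2\ra}
\quad\text{and}\quad
\tau_s^\eff=\int_{t-s}^t\frac{2\beta\,du}{Z_u^\eff}\cdot
\end{equation}
The Cauchy--Schwarz inequality gives $Z_u^\eff\leq Z_u$. More precisely,
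$Z_u/Z^\eff_u-1$ is the squared coefficient of variation, within the
population, of the rate $v_{t-u}$ at which an individual leaves descendants at
time $t$. So the next result is an exact form of Robertson's approximation.

\begin{theo}\label{theo:eff}
For every $s\in(0,t]$, $M_s$ has the law of $K(\tau_s^\eff)$. Consequently
\[
M_s\st K(\tau_s).
\]
These two variables have the same law if and only if, a.s.\ and for almost
every $u\in(t-s,t)$, the function $v_{t-u}$ is $\cz_u$-a.e.\ constant.
\end{theo}

The proof uses the fact that Poisson mixtures turn a coalescing particle
system into a diffusion, an idea found for instance in \textsc{Athreya} and
\textsc{Swart} \cite{as}. Let $\varphi$ be a bounded function on the
non-negative integers. Set $\Phi(a,k)=\E[\varphi(K^{(k)}(a))]$ and
$P_k(w)=\e^{-w}w^k/k!$. For $\iota\in\{0,1\}$ and $a,w\geq0$, put
\[
g_\iota(a,w)=\sum_{k\geq0}P_k(w)\,\Phi(a,k+\iota)
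\quad\text{and}\quad D=\partial_w^2+\partial_w .
\]
The case $\iota=1$ will be needed in Section \ref{sec:stat}.

\begin{lem}\label{lem:g}
The functions $g_\iota$, $\partial_wg_\iota$ and $Dg_\iota$ are bounded, and
\[
\partial_ag_\iota=-\frac{w^2}2\,Dg_\iota-\iota\,w\,\partial_wg_\iota .
\]
If $\varphi$ is non-decreasing, then $\partial_wg_\iota\geq0$ and
$Dg_\iota\geq0$.
\end{lem}

\begin{proof}
Set $\Delta(k)=\Phi(a,k+1)-\Phi(a,k)$. It is bounded, and it is non-negative
when $\varphi$ is non-decreasing. Since $P_k'=P_{k-1}-P_k$, with $P_{-1}=0$,
we have
\[
\partial_wg_\iota=\sum_{k\geq0}P_k(w)\Delta(k+\iota)
\quad\text{and}\quad
Dg_\iota=\sum_{k\geq0}P_k(w)\Delta(k+\iota+1).
\]
The backward equation reads $\partial_a\Phi(a,k)=-\binom k2\Delta(k-1)$. To
conclude, use $\binom{k+\iota}2=\binom k2+\iota k$, together with
$\binom k2P_k=\frac{w^2}2P_{k-2}$ and $kP_k=wP_{k-1}$.
\end{proof}

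\begin{proof}[Proof of Theorem \ref{theo:eff}]
By the Markov property at time $t-s$, we may assume that $s=t$ and that
$\cz_0=\nu\neq0$ is deterministic. We work under $\P_\nu$, without
conditioning. Since $\{M_t=0\}=\{Z_t=0\}$, the first assertion amounts to
\begin{equation}\label{eq:goal}
\E_\nu[\varphi(M_t)]
=\E_\nu\big[\varphi(K(\tau_t^\eff))\ind_{\{Z_t>0\}}\big]
+\varphi(0)\,\P_\nu(Z_t=0).
\end{equation}

Fix $\lambda<\infty$ and let $f$ and $W$ be as in Lemma \ref{lem:W}. Set
$c_u=2\beta\la\cz_u,f_u^2\ra/W_u^2$ if $Z_u>0$, and $c_u=0$ otherwise. Let
$C_u^n=\int_0^u(c_a\wedge n)\,da$. The drift of $W$ is
$\beta\la\cz_u,f_u^2\ra$, which is half the density of its quadratic
variation. It\^o's formula and Lemma \ref{lem:g} therefore give
\[
\E_\nu\big[g_0(C_t^n,\lambda Z_t)\big]-g_0(0,W_0)
=\E_\nu\int_0^t\Big(\beta\la\cz_u,f_u^2\ra-\frac{c_u\wedge n}2\,W_u^2\Big)
Dg_0(C_u^n,W_u)\,du .
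\]
The term in parentheses lies between $0$ and $\beta\la\cz_u,f_u^2\ra$, and it
tends to $0$ as $n\to\infty$. So the right-hand side tends to $0$. On
$\{Z_t=0\}$ we have $g_0(C^n_t,\lambda Z_t)=\varphi(0)$. On $\{Z_t>0\}$, the
continuous process $Z$ is bounded away from $0$ on $[0,t]$, and by
\eqref{eq:bounds},
\begin{equation}\label{eq:cbound}
\frac{2\beta}{Z_u}\leq c_u\leq\e^{2(r_+-r_-)t}\,\frac{2\beta}{Z_u}\cdot
\end{equation}
With $C_t=\int_0^tc_u\,du$, we obtain
\begin{equation}\label{eq:lambda}
g_0\big(0,\la\nu,V_t\lambda\ra\big)
=\E_\nu\big[g_0(C_t,\lambda Z_t)\ind_{\{Z_t>0\}}\big]
+\varphi(0)\,\P_\nu(Z_t=0).
\end{equation}

Now let $\lambda\to\infty$. The left-hand side of \eqref{eq:lambda} tends to
$\E_\nu[\varphi(M_t)]$, since $M_t$ is Poisson with mean $\la\nu,v_t\ra$. On
$\{Z_t>0\}$, we have $c_u\to2\beta/Z_u^\eff$ for all $u<t$. Hence
$C_t\to\tau_t^\eff\in(0,\infty)$, by \eqref{eq:cbound} and dominated
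convergence. Moreover, for $a>0$, we have a.s.\ $K^{(k)}(a')=K(a)$ for $k$
large and $a'$ close to $a$. Thus $g_0(a',w)\to\E[\varphi(K(a))]$ as $a'\to a$
and $w\to\infty$. This proves \eqref{eq:goal}.

The stochastic order follows, because $\tau^\eff_s\geq\tau_s$ and $K$ is
non-increasing. Since $\P(K(a)\geq2)$ is strictly decreasing in $a$, equality
in law holds if and only if $\tau_s^\eff=\tau_s$ a.s. This is the equality
case of the Cauchy--Schwarz inequality.
\end{proof}

\section{Sizes of the families and genealogy of a sample}\label{sec:families}

To pass from the whole population to a sample, we need to know how the mass is
shared among the families. Under neutrality their masses are exponential. We
show that under selection they are mixtures of exponentials, whatever the
mutation process.

\begin{prop}\label{prop:cm}
Let $s>0$ and $\nu\neq0$. There is a probability measure $\varrho$ on
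$(0,\infty)$ such that, for all $y\geq0$,
\[
\frac1{\la\nu,v_s\ra}\int_E\nu(dx)\,\N_x\big[|Y_s|>y\big]
=\int_0^\infty\e^{-yz}\,\varrho(dz).
\]
\end{prop}

\begin{proof}
A Bernstein function is called complete if its L\'evy measure has a completely
monotone density. These functions form a convex cone which is closed under
composition and pointwise limits \cite[Definition 6.1 and Corollary 7.6]{ssv}.
The cone is then also closed under integration of a measurable family against
a finite measure, when the integral is finite. Indeed, up to a constant, such
an integral is a pointwise limit of empirical means.

The identity and the homography $\rho_N$ belong to this cone. By induction on
$k$, so does the function $\lambda\mapsto f_s^{N,k}(x)$ of Lemma
\ref{lem:scheme}, for all $s$ and $x$. Passing to the limit and integrating in
$x$, we get that
\[
\lambda\mapsto\la\nu,V_s\lambda\ra
=\int_E\nu(dx)\,\N_x\big[1-\e^{-\lambda|Y_s|}\big]
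\]
is a complete Bernstein function. Its L\'evy measure is the restriction to
$(0,\infty)$ of $\int\nu(dx)\N_x[|Y_s|\in dy]$. This measure has finite mass
$\la\nu,v_s\ra$ and a completely monotone density. Bernstein's theorem gives
the result.
\end{proof}

\begin{theo}\label{theo:main}
For every $s\in(0,t]$, there is a coupling of $\bp_s$ and $\bq(\tau_s)$ such
that a.s.
\[
\bp_s\succ\bq(\tau_s).
\]
\end{theo}

\begin{proof}
Given $\cz_{t-s}=\nu$ and $M_s=l\geq1$, the masses of the $l$ families are
independent, with the tail $\bar F_\nu$ given in Proposition \ref{prop:cm}. A
Laplace transform is log-convex. So $-\log\bar F_\nu$ is a concave increasing
bijection of $[0,\infty)$. Its inverse $\phi_\nu$ is convex and vanishes at
$0$, so $\phi_\nu(y)/y$ is non-decreasing. The image by $\phi_\nu$ of a
standard exponential variable has tail $\bar F_\nu$.

By Theorem \ref{theo:eff}, we can construct $(\nu,M,\tilde M)$ such that
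$(\nu,M)$ has the law of $(\cz_{t-s},M_s)$, the variable $\tilde M$ has the
law of $K(\tau_s)$, and $M\leq\tilde M$. Independently, take the sequence
$(\bd_l)$ of \eqref{eq:chain}, and independent Gamma variables $\Gamma_l$ with
shape $l$. Then $\bd_{\tilde M}$ has the law of $\bq(\tau_s)$.

Set $(y_1,\dots,y_M)=\Gamma_M\bd_M$. Given $(\nu,M)$, this is a ranked sample
of $M$ standard exponential variables. Hence the vector $\bp$ defined by
\[
p_i=\frac{\phi_\nu(y_i)}{\phi_\nu(y_1)+\dots+\phi_\nu(y_M)}
\]
has the law of $\bp_s$. We now use an observation of \textsc{Marshall},
\textsc{Olkin} and \textsc{Proschan} \cite{mop}. Let $j<M$ and
$w=\phi_\nu(y_j)/y_j$. We have $\phi_\nu(y_i)\geq wy_i$ for $i\leq j$, and
$\phi_\nu(y_i)\leq wy_i$ for $i>j$. Therefore
\[
\frac{\sum_{i\leq j}p_i}{\sum_{i>j}p_i}
\geq\frac{\sum_{i\leq j}y_i}{\sum_{i>j}y_i}\cdot
\]
This means that $\bp\succ\bd_M$. Finally $\bd_M\succ\bd_{\tilde M}$, by
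\eqref{eq:chain}.
\end{proof}

Thus selection stochastically increases every Schur-convex function of the
family frequencies, such as the largest frequency or the homozygosity, and it
decreases their entropy. We now turn to samples. Let
$\tilde A_n=\inf\{s\leq t;\ K^{(n)}(\tau_s)=1\}$ be the neutral time to the
MRCA.

\begin{cor}\label{cor:sample}
Let $n\in\{2,3,\dots\}\cup\{\infty\}$.
\begin{itemize}
\item[(i)] For every $s\in(0,t]$, we have $M_s^{(n)}\st K^{(n)}(\tau_s)$.
\item[(ii)] We have $A_n\wedge t\st\tilde A_n\wedge t$. In particular
$\P(A_2>s)\leq\E[\e^{-\tau_s}]$ for $s<t$.
\item[(iii)] The mean length $\E\int_0^tM_s^{(n)}\ind_{\{M_s^{(n)}\geq2\}}ds$
of the tree of the sample is at most its neutral value, obtained by replacing
$M^{(n)}_s$ with $K^{(n)}(\tau_s)$.
\end{itemize}
\end{cor}

\begin{proof}
For $n=\infty$, (i) is Theorem \ref{theo:eff}. For finite $n$, by Theorem
\ref{theo:main}, it suffices to check that a transfer which brings two
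coordinates closer stochastically increases the number of distinct outcomes in
$n$ draws. This is due to \textsc{Wong} and \textsc{Yue} \cite{wy}, and the
argument is short. Condition on the draws which fall outside the two
coordinates, and let $j$ be the number of other draws. The transfer does not
change the law of this data. If $j\geq1$, at least one of the two coordinates
is drawn. Both are drawn with probability $1-x^j-(1-x)^j$, where $x$ and $1-x$
are their relative weights. This probability increases as $x$ moves towards
$1/2$.

For $s<t$, the event $\{A_n>s\}$ is the increasing union of the events
$\{M_{s'}^{(n)}\geq2\}$ as $s'\downarrow s$, and likewise for $\tilde A_n$.
So (i) implies (ii). Since $k\ind_{\{k\geq2\}}$ is non-decreasing in $k$, (i)
also implies (iii).
\end{proof}

Give each individual living at time $t-s$ a neutral inherited allele with
probability $x$, independently of everything else. Let $X$ be the frequency of
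this allele at time $t$. Let $\tilde X$ be a Wright--Fisher diffusion with
generator $\frac12x(1-x)\partial_x^2$, started at $x$ and independent of $\cz$.

\begin{cor}\label{cor:drift}
For every continuous convex function $f$ on $[0,1]$, we have
$\E[f(X)]\geq\E[f(\tilde X(\tau_s))]$.
\end{cor}

\begin{proof}
Let $(B_i)$ be independent Bernoulli variables with parameter $x$, and set
$F(\bp)=\E[f(\sum_ip_iB_i)]$. The function $F$ is symmetric and convex, so it
is non-decreasing for $\succ$. We have $\E[f(X)]=\E[F(\bp_s)]$. Moreover
$\sum_iq_i(a)B_i$ has the law of $\tilde X(a)$, since both have $n$-th moment
$\E[x^{K^{(n)}(a)}]$. Now apply Theorem \ref{theo:main}.
\end{proof}

\begin{rem}
The results are sharp. If $r$ is constant, then $\tau^\eff=\tau$ and the
measure $\varrho$ is a Dirac mass, so all the inequalities are equalities in
law. A fitness which depends on time is covered by adding time to the type. A
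regime which is stationary given survival is covered by giving $\cz_0$ a
quasi-stationary law.
\end{rem}

\section{The stationary population}\label{sec:stat}

\textbf{From now on, we assume conditions (H) and (M) below.}

\begin{itemize}
\item[(H)] There are $\gamma>0$, a probability measure $\pi$ and a Borel
function $h$, bounded above and away from $0$, such that
$S_th=\e^{-\gamma t}h$, $\pi S_t=\e^{-\gamma t}\pi$ and $\la\pi,h\ra=1$.
\item[(M)] The space $E$ is a subset of $\R$, the functions $r$ and $h$ are
non-decreasing, and the semigroup of $\chi$ preserves bounded non-decreasing
functions.
\end{itemize}

Condition (H) says that the population is sub-critical. Condition (M) says
that a fitter parent has stochastically fitter offspring. Both hold for any
sub-critical model with finitely many types, non-decreasing fitness, and
irreducible stochastically monotone mutation. They also cover the analogue of
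\cite{bd} in which each individual mutates at rate $m$ to a type drawn from a
fixed law $\mu$. There, it is enough that $r$ be non-decreasing and that
$m\int\mu(dx)/(m-\gamma-r(x))=1$ for some $\gamma>0$ with $m-\gamma>r_+$. Then
$h$ is proportional to $1/(m-\gamma-r)$.

\begin{lem}\label{lem:mono}
For $t>0$ and $\lambda\in(0,\infty]$, the function $V_t\lambda$ is
non-decreasing on $E$.
\end{lem}

\begin{proof}
Expand $\e^{-r_-t}S_t$ in powers of the non-negative non-decreasing function
$r-r_-$. This shows that $S_t$ preserves non-negative non-decreasing
functions. Hence all the functions $f_t^{N,k}$ of Lemma \ref{lem:scheme} are
non-decreasing, and so are their limits.
\end{proof}

We follow the construction of \cite{cd,dh}. Under $\rP$, let
$(\xi_u,u\in\R)$ be the stationary Markov process with semigroup
$f\mapsto\e^{\gamma t}S_t(hf)/h$ and marginal law $h\pi$. It is the type of an
immortal individual, called the spine. Given $\xi$, let
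$\sum_{i\in I}\delta_{(t_i,Y^i)}$ be a PPM with intensity
$2\beta\,du\,\N_{\xi_u}[dY]$. We call its atoms the grafts. The stationary
population is
\[
\cz_u=\sum_{t_i<u}Y^i_{u-t_i},\qquad u\in\R .
\]
It has finite mass, since $\rE[\la\cz_0,h\ra]=2\beta\la\pi,h^2\ra/\gamma$. We
observe it at time $0$, so that $\tau_s=\int_{-s}^02\beta\,du/Z_u$.

Given $\xi$, the ages $|t_i|$ of the grafts alive at time $0$ form a Poisson
process with intensity $2\beta v_u(\xi_{-u})\,du$. For $u\geq1$, there is a
constant $C$ such that
\begin{equation}\label{eq:decay}
v_u\leq S_{u-1}v_1\leq C\e^{-\gamma u}.
\end{equation}
By \eqref{eq:bounds}, the intensity is not integrable at $0$. So there is a
largest age $A\in(0,\infty)$. The MRCA of the current population is the spine
at time $-A$. The number $M_s$ of ancestors at depth $s$ counts the spine and
the other individuals of time $-s$ with living descendants. Given $\cz_{-s}$,
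the variable $M_s-1$ is Poisson with mean $\la\cz_{-s},v_s\ra$.

\begin{lem}\label{lem:spine}
Given $\cz_0$, the law of $\xi_0$ is $h(x)\cz_0(dx)/\la\cz_0,h\ra$.
\end{lem}

\begin{proof}
Let $f,\varphi\geq0$ be bounded. Differentiating \eqref{eq:V} with respect to
$f$ in the direction $h\varphi$ and using the Feynman--Kac formula, we get
\[
\e^{\gamma t}\,\E_\pi\big[\la\cz_t,h\varphi\ra\,\e^{-\la\cz_t,f\ra}\big]
=\e^{-\la\pi,V_tf\ra}\,
\rE\Big[\varphi(\xi_0)\,\e^{-2\beta\int_0^tV_uf(\xi_{-u})\,du}\Big].
\]
The right-hand side is $\rE[\varphi(\xi_0)\e^{-\la\cz^{(t)},f\ra}]$. Here
$\cz^{(t)}$ is the sum of the contributions at time $0$ of the grafts made in
$(-t,0)$, and of an independent superprocess started from $\pi$ at time $-t$.
So $(\cz^{(t)},\xi_0)$ has the law
$\e^{\gamma t}\P_\pi(\cz_t\in d\nu)\,h(x)\nu(dx)$, for which the claim holds.
By \eqref{eq:decay},
\[
\rP(\cz^{(t)}\neq\cz_0)\leq\la\pi,v_t\ra
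+2\beta\int_t^\infty\la h\pi,v_u\ra\,du\xrightarrow[t\to\infty]{}0 .
\]
The claim passes to this limit in total variation.
\end{proof}

We recall the spine decomposition, see \cite{ek,dh} and, in the present
generality, \textsc{Ren}, \textsc{Song} and \textsc{Sun}
\cite[Section 1.2]{rss}. Start the spine with law $h\nu/\la\nu,h\ra$, and add
its grafts to an independent superprocess started from $\nu$. On $[0,s]$, the
sum has the law
\[
\Q_\nu=\frac{\e^{\gamma s}\la\cz_s,h\ra}{\la\nu,h\ra}\,\P_\nu .
\]
By Lemma \ref{lem:spine} and the Markov property, $\Q_\nu$ is therefore the
law of $(\cz_{u-s},u\in[0,s])$ under $\rP$, given $\cz_{-s}=\nu$.

\begin{theo}\label{theo:stat}
Under $\rP$, we have $M_s\st K(\tau_s)$ for every $s>0$. In particular, $A$ is
stochastically smaller than the neutral time to the MRCA,
$\inf\{s;\ K(\tau_s)=1\}$.
\end{theo}

\begin{proof}
Let $\varphi$ be bounded and non-decreasing. We work under $\P_\nu$, with $f$
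and $W$ as in Lemma \ref{lem:W} for $t=s$. Set $H_u=\la\cz_u,h\ra$. By
\eqref{eq:green}, $\e^{\gamma u}H_u$ is a martingale, equal to
$H_0+\int_0^u\int\e^{\gamma a}h\,d\cm$. Let $c_u=n\wedge(2\beta/Z_u)$ and
$C_u=\int_0^uc_a\,da$. By It\^o's formula and Lemma \ref{lem:g}, the drift of
$\e^{\gamma u}H_u\,g_1(C_u,W_u)$ is $\e^{\gamma u}$ times
\[
H_u\Big(\beta\la\cz_u,f_u^2\ra-\frac{c_u}2W_u^2\Big)Dg_1
+\Big(2\beta\la\cz_u,hf_u\ra-c_uH_uW_u\Big)\partial_wg_1 .
\]
The first term is non-negative by the Cauchy--Schwarz inequality. The
functions $h$ and $f_u$ are both non-decreasing. So Chebyshev's inequality
gives $Z_u\la\cz_u,hf_u\ra\geq H_uW_u$, and the second term is non-negative
too. The local martingale part is a martingale, since $Z$ has moments of all
orders. Taking expectations,
\[
g_1\big(0,\la\nu,V_s\lambda\ra\big)\leq\Q_\nu\big[g_1(C_s,\lambda Z_s)\big].
\]
We have $Z_s>0$ a.s.\ under $\Q_\nu$. Let $n\to\infty$ and then
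$\lambda\to\infty$, as in the proof of Theorem \ref{theo:eff}. This gives
$\rE[\varphi(M_s)\,|\,\cz_{-s}=\nu]\leq
\rE[\varphi(K(\tau_s))\,|\,\cz_{-s}=\nu]$. The last assertion follows from
$\{A>s\}=\{M_s\geq2\}$.
\end{proof}

\section{Type of the MRCA}\label{sec:mrca}

Let $\Theta=\xi_{-A}$ be the type of the MRCA. Let $\Theta_*$ be the type of a
random individual living at time $0$: given $\cz_0$, its law is $\cz_0/Z_0$.
Recall that larger types are fitter.

\begin{theo}\label{theo:mrca}
We have $\Theta_*\st\xi_0\st\Theta$.
\end{theo}

\begin{proof}
It is enough to compare the probabilities of $[q,\infty)$ for $q\in E$. Since
$h$ is non-decreasing, Lemma \ref{lem:spine} and Chebyshev's inequality give
$\rP(\Theta_*\geq q\,|\,\cz_0)\leq\rP(\xi_0\geq q\,|\,\cz_0)$. This proves the
first inequality.

For the second one, we compare $A$ with a time which does not depend on the
spine. Take a PPM on $(0,\infty)^2$ with intensity $2\beta\,du\,dy$,
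independent of $\xi$. The pair $(\xi,A)$ can be realized by letting $A$ be the
largest abscissa of an atom $(u,y)$ such that $y\leq v_u(\xi_{-u})$. Let $B$
be the largest abscissa of an atom such that $y\leq v_u(q)$. By
\eqref{eq:bounds} and \eqref{eq:decay}, $B$ is well defined in $(0,\infty)$.
It is independent of the stationary process $\xi$, so $\xi_{-B}$ has the law
of $\xi_0$.

Assume that $\xi_{-B}\geq q$. By Lemma \ref{lem:mono}, the atom $(B,y)$
satisfies $y\leq v_B(q)\leq v_B(\xi_{-B})$, and so $A\geq B$. If $A=B$, then
$\Theta\geq q$. If $A>B$, then the atom $(A,y')$ satisfies
$v_A(q)<y'\leq v_A(\Theta)$, and Lemma \ref{lem:mono} forces $\Theta>q$. We
have shown that $\{\xi_{-B}\geq q\}\subset\{\Theta\geq q\}$, which ends the
proof.
\end{proof}

\section{Bottleneck effect}\label{sec:bottle}

Let $Z^A=Z_{-A}$ be the size of the population at the time of the MRCA. We
have $Z^A\st Z_0$ in the neutral model \cite{cd} and in the model with
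immigration \cite{bd}. Inherited mutations bring in an opposite effect. A
beneficial mutation is more likely to appear when the population is large, and
its first carriers are likely to include a future MRCA.

\begin{theo}\label{theo:bottle}
There are models satisfying (H) and (M), indexed by $L$, and numbers $z_L$
such that, as $L\to\infty$, we have $\rP(Z_0\leq z_L)\to1$ and
$Z^A/z_L\to\infty$ in probability.
\end{theo}

We first describe the models. An individual has an \emph{age} $a\geq0$, which
is the time since the last beneficial mutation on its ancestral line. Its type
is $-a$, but we write all functions in terms of $a$. The age increases at unit
speed and is reset to $0$ at rate $m$. The fitness is $r(a)=m+L$ for $a<1$,
and $r(a)=m-3L$ for $a\geq1$. Set
\[
G(a)=\e^{\int_0^a(r(b)-m)\,db}=
\begin{cases}\e^{La}&\text{if }a\leq1,\\ \e^{L(4-3a)}&\text{if }a\geq1.\end{cases}
\]
We choose $m$ so that $p(a)=mG(a)\e^{2La}$ is a probability density. Then
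\begin{equation}\label{eq:p}
m\leq L\e^{-3L}\quad\text{and}\quad p(a)\leq L\e^{-L|a-1|}.
\end{equation}

Condition (H) holds with $\gamma=2L$, with $\pi(da)=p(a)\,da$, and with $h(a)$
proportional to $\int_0^\infty G(a+b)\e^{2Lb}\,db/G(a)$. Indeed $h$ solves
$h'+m(h(0)-h)+rh=-\gamma h$, while $p'=(r-m+\gamma)p$ and $p(0)=m$. The
function $h$ is positive and constant on $[1,\infty)$. It is non-increasing in
$a$, because $G$ is log-concave. Two lineages with the same reset times stay
ordered, so (M) holds as well.

The spine is reset at rate $mh(0)/h(a)=p(a)/\int_a^\infty p$. Its reset times
thus form a stationary renewal process whose cycles have density $p$. By
\eqref{eq:p}, the mean length of a cycle tends to $1$.

\begin{proof}[Proof of Theorem \ref{theo:bottle}]
Set $\eta=L^{-1/2}$, $\delta=L^{-1/4}$ and $z_L=\e^{L(1-\delta)}$. We take $L$
large, and write w.h.p.\ for ``with probability tending to $1$''.

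\emph{Step 1: first moments.} The \emph{clone} of a cycle consists of the
descendants of its grafts which have undergone no reset since the graft. They
all have the same age. The clonal mass of a graft made at age $a$ is an
excursion of a Feller diffusion with growth rate $r-m$. At age $b>a$, its mean
and its rate of survival are respectively
\begin{equation}\label{eq:clone}
\frac{G(b)}{G(a)}\quad\text{and}\quad
\Big(\beta\,G(a)\int_a^b\frac{dc}{G(c)}\Big)^{-1}.
\end{equation}
We have $G\geq1$ on $[0,4/3]$, and $\int_a^\infty G=G(a)/(3L)$ for $a\geq1$.
By \eqref{eq:p}, the age of the spine exceeds $4/3$ with probability at most
$\e^{-L/3}$. Hence, at any fixed time, the total mass of the clones whose age
lies in a Borel set $B$ has mean
\begin{equation}\label{eq:meanclone}
2\beta\int(h\pi)(da)\int_{B\cap[a,\infty)}\frac{G(b)}{G(a)}\,db
\leq2\beta\Big(\int_BG+\e^{-L/3}\Big).
\end{equation}

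Let $Z'_u$ be the mass outside the clones at time $u$. Set
$I=\int_0^\infty G\leq2\e^L/L$ and $J=\int_0^\infty S_u1(0)\,du$, which is
finite by (H). Decomposing at the first reset gives $J=I+mIJ$. Since
$mI\leq2\e^{-2L}$, we get $J\leq2I$. We also have
$\int_a^\infty G\leq I\,G(a)$ for all $a$. The same decomposition then gives
\begin{equation}\label{eq:meanmut}
\rE[Z'_u]\leq2\beta\,mIJ\leq16\beta\,\e^{-L}/L .
\end{equation}

\emph{Step 2: the spine.} By stationarity and \eqref{eq:p}, the following holds
w.h.p. No renewal time is within distance $\delta$ of $0$, $-1$ or $-4/3$, and
every cycle which meets $[-3,0]$ has its length in $[1-\eta,1+\eta]$. We work
on this event. Let $\sigma$ be the earliest renewal time in $[-4/3,0]$, and
let $\sigma'$ be the previous one. Then
\[
-4/3+\delta\leq\sigma\leq-\delta,\qquad\sigma'<-4/3-\delta,\qquad
|\sigma-\sigma'-1|\leq\eta .
\]

\emph{Step 3: the current size.} At time $0$, every clone has its age in
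$B=\{b\geq0;\ |b-1|>\delta\}$, and $\int_BG\leq2z_L/L$. By
\eqref{eq:meanclone}, \eqref{eq:meanmut} and Markov's inequality, we have
$Z_0\leq z_L$ w.h.p.

\emph{Step 4: the time of the MRCA.} At time $-\delta/2$, the descendants of
the grafts made before $\sigma$ are either outside the clones, or in clones of
age at least $4/3+\delta/2$. By \eqref{eq:meanclone} and \eqref{eq:meanmut},
the total mass of these two groups has mean $O(\e^{-L\delta})$. By
\eqref{eq:bounds}, we have $v_{\delta/2}\leq4L/\beta$. So the probability that
these groups have descendants at time $0$ is $O(L\e^{-L\delta})$. Hence
$-A\geq\sigma$ w.h.p.

For $a\leq\eta$ and $b=-\sigma\leq4/3-\delta$, we have
\[
G(a)\int_a^b\frac{dc}{G(c)}\leq\frac1L+\frac{\e^{L\eta-3L\delta}}{3L}
\leq\frac2L\cdot
\]
By \eqref{eq:clone}, given $\xi$, the number of grafts made in
$[\sigma,\sigma+\eta]$ which are alive at time $0$ is Poisson with mean at
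least $L\eta$. Since $L\eta\to\infty$, we get $-A\in[\sigma,\sigma+\eta]$
w.h.p.

\emph{Step 5: the size at the time of the MRCA.} For $b\geq\eta$, let
$G(b)R_b$ be the clonal mass at time $\sigma'+b$ of the grafts made in
$[\sigma',\sigma'+\eta]$. Given $\xi$, the variable $R_\eta$ is Gamma with
shape $2$ and scale $\beta(1-\e^{-L\eta})/L$. So $R_\eta\geq2L^{-2}$ w.h.p.
After time $\eta$, the process $R$ is a martingale with
$d\la R\ra_b=2\beta R_b\,db/G(b)$, and
$\int_\eta^{1+2\eta}db/G(b)\leq\e^{-L\eta}$. By Doob's inequality,
\[
\rP\Big(\inf_{[\eta,1+2\eta]}R<R_\eta/2\,\Big|\,\xi,R_\eta\Big)
\leq\frac{8\beta\,\e^{-L\eta}}{R_\eta}\cdot
\]
Thus $R\geq L^{-2}$ on $[\eta,1+2\eta]$ w.h.p. By Steps 2 and 4, w.h.p.\ the
age $-A-\sigma'$ lies in $[1-\eta,1+2\eta]$, where $G\geq\e^{L(1-6\eta)}$. We
conclude that, w.h.p.,
\[
Z^A/z_L\geq L^{-2}\e^{L(\delta-6\eta)},
\]
and this bound tends to infinity.
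\end{proof}

\end{document}
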